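\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph*)}}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\locc}{\operatorname{loc}}
\newcommand{\lin}{\operatorname{Lin}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
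\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Continuity by telescoping]{A telescoping proof of continuity for canceling operators of order $n$ on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; Secondary: 26D10}
\keywords{Canceling operators, Elliptic systems, Critical embeddings, Strict convergence.}

\begin{abstract}
We give a short, self-contained proof of a theorem of Rai\c{t}\u{a} and Skorobogatova: an elliptic operator $\B$ of order $n$ on $\R^n$ is canceling exactly when all maps of locally bounded $\B$-variation are continuous. We bound the increments of the dyadic mollifications of a map by the increments of a decreasing sequence of continuous functions, and conclude by Dini's theorem. No Sobolev inequality, fundamental solution or singular integral is used. The same bound shows that strict convergence implies uniform convergence.
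\end{abstract}
\maketitle

\section{Introduction}
Let $\B$ be a homogeneous elliptic operator of order $n$ on $\R^n$, with constant coefficients, which takes $V$-valued maps to $W$-valued maps (the definitions are recalled in Section~\ref{sec:prel}). Extending work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} identified the \emph{canceling} condition
\begin{align}\label{eq:canc}
\mathcal{I}\coloneqq\bigcap_{\xi\in\mathbb{S}^{n-1}}\im\B(\xi)=\{0\}
\end{align}
as the criterion for the inequalities
\begin{align}\label{eq:VS}
\|D^{n-l}u\|_{\lebe^{n/(n-l)}}\leq c\|\B u\|_{\lebe^1}\quad\text{ for }u\in\hold^\infty_c(\R^n,V),\quad 0<l<n.
\end{align}
Bousquet and Van Schaftingen \cite{BVS} derived from the same condition the endpoint bound
\begin{align}\label{eq:Linfty}
\|u\|_{\lebe^\infty}\leq c\|\B u\|_{\lebe^1}\quad\text{ for }u\in\hold^\infty_c(\R^n,V),
\end{align}
which Rai\c{t}\u{a} \cite{R} later characterized by a milder condition, \emph{weak cancellation}.

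When $\B u$ is integrable, \eqref{eq:Linfty} gives continuity of $u$ by approximation. This reasoning is not available in
\begin{align*}
\bv^\B(\R^n)\coloneqq\{u\in\sobo^{n-1,1}(\R^n,V)\colon\B u\in\mathcal{M}(\R^n,W)\},
\end{align*}
because the mollifications of a measure need not converge in norm. The example $\B=D^n$ shows that the obstacle is real. It satisfies \eqref{eq:Linfty} in every dimension, yet the corresponding functions can jump if $n=1$, while for $n\geq2$ they are continuous by a result of Tartar (see \cite{PVS}). Rai\c{t}\u{a} and Skorobogatova found the general rule:

\begin{theorem}[{\cite[Thm.~1.1]{RS}}]\label{thm:main}
An elliptic operator $\B$ of order $n$ on $\R^n$ is canceling if and only if every $u\in\bv^\B_{\locc}(\R^n)$ has a continuous representative.
\end{theorem}

They also treated \emph{$\B$-strict} convergence $u_m\to u$, which means that $u_m\to u$ in $\sobo^{n-1,1}(\R^n,V)$ and $|\B u_m|(\R^n)\to|\B u|(\R^n)$.

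\begin{theorem}[{\cite[Thm.~1.2]{RS}}]\label{thm:strict}
If $\B$ is elliptic and canceling of order $n$ on $\R^n$, then $\bv^\B(\R^n)\subset\hold_0(\R^n,V)$, and $\B$-strict convergence implies uniform convergence.
\end{theorem}

The aim of this note is to prove both theorems from first principles. Let $S_ju$ be a suitable mollification of $u$ at scale $2^{-j}$. For canceling $\B$ we will show that, at every point,
\begin{align}\label{eq:key}
|S_{j+1}u-S_ju|\leq c\,(p_j-p_{j+1}),\quad\text{ where }\quad p_j(x)\coloneqq\int_{\R^n}\frac{\dif|\B u|(y)}{1+2^j|x-y|}.
\end{align}
The right hand side telescopes, and $p_j(x)$ decreases to $|\B u|(\{x\})=0$. By Dini's theorem, $S_ju$ converges uniformly. Cancellation enters only through the invertibility of one matrix, which yields both \eqref{eq:key} and the absence of atoms. Apart from Dini's theorem, we need only dominated convergence and the basic rules of Fourier calculus.

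For comparison, the sufficiency proof in \cite{RS} takes as inputs \eqref{eq:VS}, \eqref{eq:Linfty}, and the fact that $\B u$ has no atoms. It continues with strict approximation, an oscillation estimate, and a study of Lebesgue points. Necessity is obtained there from the structure of the fundamental solution, and Theorem~\ref{thm:strict} from concentration compactness and the Arzel\`a--Ascoli theorem. We rely on none of these results. Diening and Gmeineder \cite{DG} gave another proof of continuity, which is confined to the smaller class of $\mathbb{C}$-elliptic operators. Continuity can also be deduced from Stolyarov's Besov space refinement of \eqref{eq:VS} in \cite{S22}, a stronger theorem with a much longer proof. The separate question of continuity up to the boundary of a domain, studied in \cite[Sec.~4]{RS}, is not considered here.

The argument closest to ours is Stolyarov's proof of \eqref{eq:Linfty} in \cite{S21}. He corrects a left inverse of $\B(\xi)$, by means of the projection onto $(\im\B(\xi))^\perp$, so that it has mean zero on the sphere. He then invokes the boundedness of the Fourier transform of a singular integral kernel, and refers to \cite{RS} for continuity in the case of measures. The idea of this correction is his, and our kernel \eqref{eq:K} is an explicit version of it on one dyadic annulus. For smooth $u$, the bound \eqref{eq:key} could also be extracted from \cite[Lem.~2.2]{BVS}, whose proof uses a cocanceling annihilator of $\B$. Inverting $\B$ on annuli is a standard device, used for necessity in \cite[Prop.~5.5]{VS} and \cite[Prop.~3.1]{BVS}, and to construct fundamental solutions in \cite{VS24}. The absence of atoms is also known (see \cite{RW,VS}), and our one-line proof is Wiener's classical averaging argument. What we add is the observation that the monotone majorant in \eqref{eq:key} gives continuity and strict continuity directly, and that one pair of Schwartz kernels suffices for every step, including necessity.

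The kernels are constructed in Section~\ref{sec:prel}, and both theorems are proved in Section~\ref{sec:canc}.

\section{Preliminaries}\label{sec:prel}
\subsection{Basic notation}
Let $n\geq1$, and let $V,W$ be real inner product spaces of finite dimension. We write $\hold_0$ for the continuous maps that tend to zero at infinity, with the supremum norm $\|\cdot\|_\infty$, and $\mathscr{S}$ for the Schwartz class. The space of finite $W$-valued Borel measures is $\mathcal{M}(\R^n,W)$, and $|\mu|$ is the variation of $\mu$. We use the Fourier transform $\hat f(\xi)=\int f(x)\mathrm{e}^{-\imag x\cdot\xi}\dif x$. Constants $c$ depend only on $\B$ and on the function $\varphi$ fixed below.

For a scalar or matrix valued kernel $F$ and $j\in\Z$, we put
\begin{align*}
F_j(x)\coloneqq F(2^jx),
\end{align*}
with no normalizing factor. If $F\in\hold_0$ and $\mu$ is a finite measure, dominated convergence shows that $F_j\star\mu=\int F_j(\,\cdot-y)\dif\mu(y)$ lies in $\hold_0$, and that
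\begin{align}\label{eq:atom}
\lim_{j\to\infty}F_j\star\mu(x)=F(0)\mu(\{x\})\quad\text{ for every }x\in\R^n.
\end{align}

Fix $\varphi\in\mathscr{S}(\R^n)$ such that $\hat\varphi$ is radial, takes values in $[0,1]$, equals $1$ for $|\xi|\leq\frac12$, and vanishes for $|\xi|\geq1$. Our mollifications are
\begin{align*}
S_ju\coloneqq2^{jn}\varphi_j\star u.
\end{align*}
Each $S_j$ is bounded from $\lebe^1$ to $\hold_0$. Since $\int\varphi=1$, as $j\to\infty$ we have $S_ju\to u$ in $\lebe^1$ for $u\in\lebe^1$, and $S_j\delta_0\to\delta_0$ as distributions. The Fourier multiplier of $S_{j+1}-S_j$ is $\psi(2^{-j}\xi)$, where
\begin{align*}
\psi(\xi)\coloneqq\hat\varphi(\xi/2)-\hat\varphi(\xi).
\end{align*}
Note that $\psi\in\hold_c^\infty(\R^n\setminus\{0\})$ is radial, non-negative, and equal to $1$ on $\mathbb{S}^{n-1}$.

\subsection{Partial differential operators}
An operator of order $n$ and its symbol have the form
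\begin{align*}
\B u=\sum_{|\beta|=n}B_\beta\partial^\beta u,\qquad\B(\xi)=\sum_{|\beta|=n}\xi^\beta B_\beta,\qquad B_\beta\in\lin(V,W),
\end{align*}
so that $\widehat{\B u}(\xi)=\imag^n\B(\xi)\hat u(\xi)$. The operator is \emph{elliptic} if $\B(\xi)$ is injective for every $\xi\in\R^n\setminus\{0\}$. In that case
\begin{align*}
\B^\dagger(\xi)\coloneqq[\B(\xi)^*\B(\xi)]^{-1}\B(\xi)^*\quad\text{ and }\quad P(\xi)\coloneqq\mathrm{Id}_W-\B(\xi)\B^\dagger(\xi)
\end{align*}
are smooth on $\R^n\setminus\{0\}$ and homogeneous of degrees $-n$ and $0$. The first is a left inverse of $\B(\xi)$, and the second is the orthogonal projection onto $(\im\B(\xi))^\perp$. We define Schwartz kernels $H$ and $G$ by
\begin{align*}
\hat H\coloneqq\imag^{-n}\psi\,\B^\dagger,\qquad\hat G\coloneqq\psi P.
\end{align*}
Replacing $\xi$ by $-\xi$ conjugates both right hand sides, so $H$ and $G$ are real, with values in $\lin(W,V)$ and $\lin(W,W)$ respectively.

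\begin{lemma}\label{lem:kernels}
Let $\B$ be elliptic of order $n$ on $\R^n$, let $\mathcal{I}$ be the intersection in \eqref{eq:canc}, and let $j\in\Z$. Then:
\begin{enumerate}
\item\label{it:left} $H_j\star\B u=S_{j+1}u-S_ju$ and $G_j\star\B u=0$ everywhere, for each $u\in\bv^\B(\R^n)$.
\item\label{it:right} $\B(H_jw)=(S_{j+1}\delta_0-S_j\delta_0)w$ for each $w\in\mathcal{I}$.
\item\label{it:ker} $\ker G(0)=\mathcal{I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity,
\begin{align*}
\widehat{H_j}(\xi)=\imag^{-n}\psi(2^{-j}\xi)\B^\dagger(\xi),\qquad\widehat{G_j}(\xi)=2^{-jn}\psi(2^{-j}\xi)P(\xi).
\end{align*}
The first identity is where we use that the order equals the dimension. All functions in \ref{it:left} and \ref{it:right} are continuous and integrable, so it is enough to compare Fourier transforms. Then \ref{it:left} follows from $\B^\dagger(\xi)\B(\xi)=\mathrm{Id}_V$ and $P(\xi)\B(\xi)=0$, while \ref{it:right} follows from $\B(\xi)\B^\dagger(\xi)w=w$ for $w\in\im\B(\xi)$.

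For \ref{it:ker}, Fourier inversion gives $G(0)=(2\pi)^{-n}\int\psi P\dif\xi$, which vanishes on $\mathcal{I}$. Conversely, if $G(0)w=0$, then
\begin{align*}
0=(2\pi)^n\langle G(0)w,w\rangle=\int_{\R^n}\psi(\xi)|P(\xi)w|^2\dif\xi.
\end{align*}
The integrand is continuous and non-negative, so $P(\xi)w=0$ on $\mathbb{S}^{n-1}$, that is, $w\in\mathcal{I}$.
\end{proof}

\section{Canceling operators}\label{sec:canc}
The two directions of Theorem~\ref{thm:main} come from Propositions~\ref{prop:nec} and \ref{prop:suff}. We start with the necessity of cancellation.

\begin{proposition}\label{prop:nec}
Let $\B$ be elliptic of order $n$ on $\R^n$. If every map in $\bv^\B(\R^n)$ has a continuous representative, then $\mathcal{I}=\{0\}$.
\end{proposition}
\begin{proof}
Let $w\in\mathcal{I}$. Since $\|\partial^\alpha H_j\|_{\lebe^1}=2^{j(|\alpha|-n)}\|\partial^\alpha H\|_{\lebe^1}$, the series $u\coloneqq\sum_{j\geq0}H_jw$ converges in $\sobo^{n-1,1}(\R^n,V)$. Summing Lemma~\ref{lem:kernels}\ref{it:right} over $j\geq0$ gives $\B u=(\delta_0-\varphi)w$. Thus $u\in\bv^\B(\R^n)$, and we may take $u$ continuous. By scaling,
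\begin{align*}
\B[u(\varepsilon\,\cdot\,)]=\delta_0w-\varepsilon^n\varphi(\varepsilon\,\cdot\,)w\quad\text{ for }\varepsilon>0.
\end{align*}
As $\varepsilon\downarrow0$, the maps $u(\varepsilon\,\cdot\,)$ tend locally uniformly to the constant $u(0)$, so the left hand side tends to $0$ as a distribution. The right hand side tends to $\delta_0w$. Hence $w=0$.
\end{proof}

For the converse, put $g(x)\coloneqq(1+|x|)^{-1}$, so that $p_j=g_j\star|\B u|$ in \eqref{eq:key}.

\begin{proposition}\label{prop:suff}
Let $\B$ be elliptic and canceling of order $n$ on $\R^n$, and let $u\in\bv^\B(\R^n)$. Then $g_j\star|\B u|\to0$ uniformly as $j\to\infty$, and $u$ has a representative in $\hold_0(\R^n,V)$, which satisfies
\begin{align}\label{eq:tail}
|u-S_ju|\leq c\,g_j\star|\B u|\quad\text{ on }\R^n,\text{ for all }j\in\Z.
\end{align}
\end{proposition}
\begin{proof}
Write $\mu\coloneqq\B u$ and $p_j\coloneqq g_j\star|\mu|$. By Lemma~\ref{lem:kernels}, $G(0)$ is invertible and $G_j\star\mu=0$ for all $j$. Therefore \eqref{eq:atom} with $F=G$ gives $\mu(\{x\})=0$ for every $x$. By \eqref{eq:atom} with $F=g$, the functions $p_j\in\hold_0(\R^n)$ then decrease at each point $x$ to $|\mu|(\{x\})=0$. The convergence is uniform by Dini's argument: for $\varepsilon>0$, the compact sets $\{p_j\geq\varepsilon\}$ decrease and have empty intersection, so one of them is empty.

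Next, consider the Schwartz kernel
\begin{align}\label{eq:K}
K\coloneqq H-H(0)G(0)^{-1}G.
\end{align}
It vanishes at the origin and decays at infinity, so
\begin{align*}
|K(x)|\leq\frac{c\,|x|}{(1+|x|)(1+2|x|)}=c\,\big(g(x)-g(2x)\big).
\end{align*}
Together with Lemma~\ref{lem:kernels}\ref{it:left}, this proves \eqref{eq:key}:
\begin{align*}
|S_{j+1}u-S_ju|=|K_j\star\mu|\leq c\,(g_j-g_{j+1})\star|\mu|=c\,(p_j-p_{j+1}).
\end{align*}
Adding these inequalities, we get
\begin{align}\label{eq:cauchy}
|S_ku-S_ju|\leq c\,p_j\quad\text{ for }k\geq j.
\end{align}
Thus $(S_ku)_{k\geq0}$ is a Cauchy sequence in $\hold_0(\R^n,V)$. Its limit represents $u$, since $S_ku\to u$ in $\lebe^1$. Letting $k\to\infty$ in \eqref{eq:cauchy} gives \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cancellation is necessary by Proposition~\ref{prop:nec}. Conversely, let $\B$ be canceling, $u\in\bv^\B_{\locc}(\R^n)$, and $\rho\in\hold_c^\infty(\R^n)$. By the Leibniz rule, $\B(\rho u)-\rho\,\B u$ involves only derivatives of $u$ of order less than $n$, with coefficients in $\hold^\infty_c$, and so is integrable. Hence $\rho u\in\bv^\B(\R^n)$, and $\rho u$ has a continuous representative by Proposition~\ref{prop:suff}. As $\rho$ can be taken equal to $1$ on any ball, so does $u$.
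\end{proof}

\begin{remark}
The bound \eqref{eq:Linfty} is a by-product. Indeed, $p_j\leq|\B u|(\R^n)$ and $\|S_ju\|_\infty\leq c\,2^{jn}\|u\|_{\lebe^1}$, so letting $j\to-\infty$ and $k\to\infty$ in \eqref{eq:cauchy} gives $\|u\|_{\lebe^\infty}\leq c|\B u|(\R^n)$. The proof also locates the difference between boundedness and continuity. Weak cancellation asks that $\int_{\mathbb{S}^{n-1}}\B^\dagger\dif\mathscr{H}^{n-1}$ vanish on $\mathcal{I}$. By polar coordinates, this means $\ker G(0)\subset\ker H(0)$, that is, $H(0)=MG(0)$ for some $M\in\lin(W,V)$. With $K=H-MG$ we still obtain \eqref{eq:cauchy}, and hence \eqref{eq:Linfty}. All that is lost is the absence of atoms.
\end{remark}

To deduce Theorem~\ref{thm:strict}, we only need to know how the right hand side of \eqref{eq:tail} behaves along strictly convergent sequences.

\begin{lemma}\label{lem:usc}
Let $\mu_m\wstar\mu$ in $\mathcal{M}(\R^n,W)$ and $|\mu_m|(\R^n)\to|\mu|(\R^n)$. If $f\in\hold_0(\R^n)$ and $0\leq f\leq1$, then
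\begin{align*}
\limsup_{m\to\infty}\big\|f\star|\mu_m|\big\|_\infty\leq\big\|f\star|\mu|\big\|_\infty.
\end{align*}
\end{lemma}
\begin{proof}
Let $x_m$ be a maximum point of $f\star|\mu_m|$. Pass to a subsequence along which the upper limit is a limit, and either $x_m\to x\in\R^n$ or $|x_m|\to\infty$. The functions $h_m\coloneqq1-f(x_m-\cdot\,)$ take values in $[0,1]$ and converge locally uniformly to $h\coloneqq1-f(x-\cdot\,)$ in the first case, and to $h\coloneqq1$ in the second. Hence $h_m\mu_m\wstar h\mu$, and lower semicontinuity of the total variation gives $\int h\dif|\mu|\leq\liminf_m\int h_m\dif|\mu_m|$. Since the total masses converge,
\begin{align*}
\lim_{m\to\infty}f\star|\mu_m|(x_m)=\lim_{m\to\infty}\int(1-h_m)\dif|\mu_m|\leq\int(1-h)\dif|\mu|.
\end{align*}
The last integral equals either $f\star|\mu|(x)$ or $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
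The inclusion is part of Proposition~\ref{prop:suff}. Let $u_m\to u$ $\B$-strictly. The measures $\B u_m$ are bounded and converge to $\B u$ as distributions, so $\B u_m\wstar\B u$. By \eqref{eq:tail}, for each $j$,
\begin{align*}
\|u_m-u\|_\infty\leq\|S_j(u_m-u)\|_\infty+c\,\big\|g_j\star|\B u_m|\big\|_\infty+c\,\big\|g_j\star|\B u|\big\|_\infty.
\end{align*}
The first term on the right tends to zero as $m\to\infty$, because $u_m\to u$ in $\lebe^1$. Lemma~\ref{lem:usc} with $f=g_j$ now gives
\begin{align*}
\limsup_{m\to\infty}\|u_m-u\|_\infty\leq2c\,\big\|g_j\star|\B u|\big\|_\infty,
\end{align*}
and the right hand side tends to zero as $j\to\infty$, by Proposition~\ref{prop:suff}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} J.~Bourgain and H.~Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{BVS} P.~Bousquet and J.~Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445; arXiv:1305.4262.

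\bibitem{DG} L.~Diening and F.~Gmeineder, \emph{Continuity points via Riesz potentials for $\mathbb{C}$-elliptic operators}, Q. J. Math. \textbf{71} (2020), 1201--1218; arXiv:1911.07327.

\bibitem{PVS} A.~C.~Ponce and J.~Van Schaftingen, \emph{The continuity of functions with $N$-th derivative measure}, Houston J. Math. \textbf{33} (2007), 927--939.

\bibitem{R} B.~Rai\c{t}\u{a}, \emph{Critical $\mathrm{L}^p$-differentiability of $\mathrm{BV}^{\mathbb{A}}$-maps and canceling operators}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7297--7326; arXiv:1712.01251.

\bibitem{RS} B.~Rai\c{t}\u{a} and A.~Skorobogatova, \emph{Continuity and canceling operators of order $n$ on $\R^n$}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~85; arXiv:1903.03574.

\bibitem{RW} M.~Roginskaya and M.~Wojciechowski, \emph{Singularity of vector valued measures in terms of Fourier transform}, J. Fourier Anal. Appl. \textbf{12} (2006), 213--223.

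\bibitem{S21} D.~M.~Stolyarov, \emph{Weakly canceling operators and singular integrals}, Proc. Steklov Inst. Math. \textbf{312} (2021), 249--260; arXiv:2006.11617.

\bibitem{S22} D.~M.~Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. \textbf{213} (2022), 844--889; arXiv:2010.05297.

\bibitem{VS} J.~Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013), 877--921.

\bibitem{VS24} J.~Van Schaftingen, \emph{Injective ellipticity, cancelling operators, and endpoint Gagliardo--Nirenberg--Sobolev inequalities for vector fields}, in: Geometric and Analytic Aspects of Functional Variational Principles, Lecture Notes in Math. \textbf{2348}, Springer, Cham, 2024, 259--317; arXiv:2302.01201.
\end{thebibliography}
\end{document}
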